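\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathsf a}
\newcommand{\fb}{\mathsf b}
\newcommand{\fe}{\mathsf e}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Steklov heat invariants and rigidity of balls among nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

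\begin{abstract}
We show that the Steklov spectrum of a Euclidean domain of dimension $n\ge3$ detects the regularity of its boundary. If the boundary is of class $C^{1,\alpha}$ with $\alpha>1/2$, the heat trace has a three-term expansion exactly when the curvature is square integrable, and the coefficients are then the same as in the smooth case. We deduce that a ball is determined by its Steklov spectrum among all such domains when $n\ge4$, and among all $C^{1,1}$ domains when $n=3$. This was known for smooth domains. When $n\ge 4$ the result holds for every $\alpha>0$, except possibly for boundaries whose normal has Sobolev exponent exactly $1/2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The Steklov problem on nonsmooth domains}
Let $\Omega\subset\R^n$ be a bounded connected open set with Lipschitz boundary $M$, possibly disconnected, and outward unit normal $\nu$. The Steklov problem
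\[
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }M
\]
has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\dots\to\infty$. They form the spectrum of the Dirichlet-to-Neumann operator $\D$ on $L^2(M)$. Weyl's law holds in this generality \cite{KLP,Ro}, so the spectrum determines $\Vol(M)$. Finer invariants are usually extracted from the symbol of $\D$, which requires a smooth boundary. In this paper we assume only that $M$ is of class $C^{1,\alpha}$. Such a boundary need not have a curvature at all.

\subsection{Heat invariants of smooth domains}
From now on $n\ge3$ and $d=n-1$. Let
\[
Z(t)=\Tr e^{-t\D}=\sum_k e^{-t\sigma_k}.
\]
Denote by $H_1$ and $H_2$ the first two normalized elementary symmetric functions of the principal curvatures, both equal to $1$ on the unit sphere. Recall that $H_1^2\ge H_2$, with equality exactly at umbilic points. Polterovich and Sher \cite{PS} proved that for smooth $M$, as $t\to0$,
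\begin{equation}\label{expansion}
t^dZ(t)=a_0+a_1t+a_2t^2+o(t^2),
\end{equation}
where, with $c_d=\Gamma(\frac{d+1}2)\pi^{-\frac{d+1}2}$,
\begin{equation}\label{invariants}
\begin{gathered}
a_0=c_d\Vol(M),\qquad a_1=c_d\,\frac{d-1}2\int_MH_1,\\
a_2=c_d\int_M\Big(\frac{3d^2-7d+6}{24}\,H_1^2+\frac{d^2-d-3}{6(d+2)}\,(H_1^2-H_2)\Big).
\end{gathered}
\end{equation}

\subsection{The heat trace and the regularity of the boundary}
We measure the roughness of $M$ at scale $\rho$ by
\[
E(\rho)=\rho^2+\rho^{-d}\iint_{x,y\in M,\ |x-y|<\rho}|\nu_x-\nu_y|^2 .
\]
The bound $E(\rho)=O(\rho^2)$ is equivalent to $\nu\in H^1(M)$. In that case the second fundamental form $\II=d\nu$ belongs to $L^2$, and we say that $M$ has \emph{square integrable curvature}. We call $M$ \emph{critical} if
\[
E(\rho)=\rho^{1+o(1)}\qquad\text{as }\rho\to0 .
\]
The normal of a critical boundary lies in $H^s$ for every $s<1/2$ and for no $s>1/2$. A $C^{1,\alpha}$ boundary satisfies $E(\rho)=O(\rho^{2\alpha})$, so it is never critical if $\alpha>1/2$.

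\begin{theorem}\label{direct}
Suppose that $M$ is of class $C^{1,\alpha}$ for some $\alpha>0$ and has square integrable curvature. Then \eqref{expansion} and \eqref{invariants} hold.
\end{theorem}

Our main analytic result is the converse.

\begin{theorem}\label{converse}
Suppose that $M$ is of class $C^{1,\alpha}$ for some $\alpha>0$, and that
\[
t^dZ(t)=A_0+A_1t+O(t^2)
\]
for some constants $A_0,A_1$. Then $M$ either has square integrable curvature or is critical.
\end{theorem}

These theorems are proved in sections \ref{sec:direct} and \ref{sec:converse}. The mechanism is that roughness adds to $t^dZ(t)$ a \emph{positive} term comparable to $E(t)$.

\subsection{Spectral rigidity of balls}
Polterovich and Sher \cite{PS} showed that the Steklov spectrum determines a ball in $\R^3$ among domains with smooth connected boundary. They conjectured that it does so among all Euclidean domains, in every dimension. For smooth domains the conjecture is now a theorem, proved in \cite{GPPS} for $n=2$ and by Speciel \cite{Sp} for $n\ge3$. Wang and Yun \cite{WY} treated smooth domains in three-dimensional space forms. The nonsmooth results known to us combine Weyl's law with a Weinstock inequality. They cover simply connected planar domains \cite{We} and convex domains \cite{BFNT}.

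In section \ref{sec:rigidity} we prove the following.

\begin{theorem}\label{rigidity}
Let $\Omega\subset\R^n$, $n\ge3$, have a $C^{1,\alpha}$ boundary $M$ with $\alpha>1/2$ or, more generally, a noncritical $C^{1,\alpha}$ boundary with $\alpha>0$. If $n=3$, assume also that $M$ is of class $C^{1,1}$ or has positive Euler characteristic. Suppose that $\Omega$ has the Steklov spectrum of a ball $B\subset\R^n$, or merely that
\begin{equation}\label{close}
\sigma_k(\Omega)-\sigma_k(B)=o(k^{-1/d}).
\end{equation}
Then $\Omega$ is a translate of $B$.
\end{theorem}

For smooth $M$ this is the rigidity theorem of \cite{Sp}, from which condition \eqref{close} is taken. The last step of the proof, from the invariants \eqref{invariants} to the sphere, is also due to \cite{PS,Sp}. What is new is that the existence of these invariants is deduced from the spectrum, and that the dynamical argument needed for $n=3$ works when the curvature is only bounded.

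\begin{remark}
Some regularity is necessary in the conjecture, at least in the plane. Keldysh and Lavrentiev \cite{KL} constructed a conformal map $f$ of the unit disk onto a rectifiable Jordan domain, not a disk, with $|f'|=1$ almost everywhere on the circle. Composition with $f$ preserves the Dirichlet integral and the boundary $L^2$ norm of functions continuous up to the boundary. Hence the Steklov min-max values of this domain are those of the unit disk.
\end{remark}

We do not settle the conjecture for all Lipschitz domains. Among $C^{1,\alpha}$ domains with $n\ge3$, two cases remain open. The first is that of critical boundaries, where the contribution of roughness competes with the term $a_1t$. The second is that of surfaces in $\R^3$ which have square integrable but unbounded curvature and $\chi(M)\le0$.

\subsection{Plan of the paper}
In section \ref{sec:parametrix} we construct an explicit parametrix for $e^{-t\D}$, which takes the place of the symbol calculus. In section \ref{sec:structure} we split the heat trace into a part linear and a part quadratic in the oscillation of $\nu$, and estimate both. Theorems \ref{direct} and \ref{converse} follow in section \ref{sec:invariants}, and Theorem \ref{rigidity} in section \ref{sec:rigidity}. Two longer computations are postponed to section \ref{sec:aux}.

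\section{A parametrix for the Steklov heat kernel}\label{sec:parametrix}

\subsection{Almost flat coordinates}\label{sec:coord}
In sections \ref{sec:parametrix}--\ref{sec:invariants} we take $0<\alpha<1$. Constants implied by $\lesssim$, $\asymp$ and $O$ depend only on $\Omega$ and $\alpha$. Further dependence is shown by subscripts.

For $x,y\in M$ put $r=|x-y|$ and
\[
\fb(x,y)=(x-y)\cdot\nu_y,\qquad \fa(x,y)=-\fb(x,y)-\fb(y,x),\qquad \fe(x,y)=\tfrac12|\nu_x-\nu_y|^2,
\]
\[
\theta(x,y)=\sqrt{2\fe}+r^{-1}\big(|\fb(x,y)|+|\fb(y,x)|\big).
\]
Thus $\fa=(\nu_x-\nu_y)\cdot(x-y)$ and $\theta\lesssim r^\alpha$. For $\varphi\in C^{1,\alpha}_c(\R^d)$, the \emph{flat analogues} of these quantities are
\[
\fb^\varphi(x,y)=\varphi(x)-\varphi(y)-\nabla\varphi(y)\cdot(x-y),\qquad \fe^\varphi(x,y)=\tfrac12|\nabla\varphi(x)-\nabla\varphi(y)|^2,
\]
with $\fa^\varphi$ and $\theta^\varphi$ formed from them as above. For $f\in L^2(\R^d)$, Plancherel's theorem gives
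\begin{equation}\label{modulus}
\begin{aligned}
E_\rho(f)&:=\rho^{-d}\int_{|h|<\rho}\|f(\cdot+h)-f\|^2\,dh\\
&\asymp\int\min(1,\rho^2|\xi|^2)|\hat f|^2\,d\xi\asymp\sup_{|h|\le\rho}\|f(\cdot+h)-f\|^2 .
\end{aligned}
\end{equation}

Given a small $\delta>0$, cover $M$ by finitely many patches $U_i$. Each $U_i$ is the graph, over a small ball $B_i$ in a tangent plane, of a function $\varphi_i\in C_c^{1,\alpha}(\R^d)$ with $|\nabla\varphi_i|\le\delta$, and $\Omega$ lies locally below it. We obtain $\varphi_i$ by cutting off the local graph function smoothly between $B_i$ and $2B_i$. We choose the patches so that the portions of $M$ over the balls $3B_i$ have overlap bounded independently of $\delta$. Fix $\chi_i\in C_c^\infty(B_i)$, viewed also as functions on $M$, with $|\sum_i\chi_i^2-1|\le\delta$. Set $\psi_i=\chi_i\varphi_i$.

On $U_i$ the surface measure is $W\,dx$ with $W=(1+|\nabla\varphi_i|^2)^{1/2}$, and in coordinates
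\begin{equation}\label{flatten}
\fb(x,y)=\fb^{\varphi_i}(x,y)/W(y),\qquad \fe=(1+O(\delta))\,\fe^{\varphi_i},\qquad r=(1+O(\delta))|x-y|.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{leibniz}
\begin{aligned}
\nabla\psi_i(x)-\nabla\psi_i(y)&=\chi_i(y)\big(\nabla\varphi_i(x)-\nabla\varphi_i(y)\big)+O_\delta(|x-y|),\\
\fb^{\psi_i}(x,y)&=\chi_i(y)\,\fb^{\varphi_i}(x,y)+O_\delta(|x-y|^2),
\end{aligned}
\end{equation}
and similar formulas hold for the cutoff defining $\varphi_i$. Consequently
\begin{equation}\label{compare}
\begin{gathered}
\sum_i\big(E_\rho(\nabla\varphi_i)+E_\rho(\nabla\psi_i)\big)\lesssim E(\rho)+C_\delta\rho^2,\\
E(\rho)\lesssim\sum_iE_\rho(\nabla\psi_i)+C_\delta\rho^2 .
\end{gathered}
\end{equation}
Note that $\fb^\varphi(y+h,y)=\int_0^1h\cdot(\nabla\varphi(y+sh)-\nabla\varphi(y))\,ds$. Using \eqref{modulus} and \eqref{compare} with one fixed $\delta$, we therefore get
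\begin{equation}\label{doubling}
\rho^{-d}\iint_{r\le\rho}\theta^2\lesssim E(\rho),\qquad E(u\rho)\lesssim\max(1,u^2)E(\rho).
\end{equation}
Errors will be measured by
\[
N(t)=\sup_{0<\rho\le t}(t/\rho)^\alpha E(\rho).
\]
For $t\le1$ and $u>0$ we have
\begin{equation}\label{N}
t^2\le N(t)\lesssim t^{2\alpha},\qquad E(ut)\lesssim\max(u^\alpha,u^2)N(t).
\end{equation}

\subsection{The parametrix}
Let $T_t(x,y)$ be the kernel of $e^{-t\D}$. For bounded connected $C^{1,\alpha}$ domains, ter Elst and Ouhabaz \cite[Theorem 1.1]{EO} proved the bound
\begin{equation}\label{poisson}
|T_t(x,y)|\lesssim t\,(t+r)^{-d-1},\qquad 0<t\le1 .
\end{equation}
The eigenfunctions solve a Robin problem, so they are continuous up to the boundary \cite{Ni}. By \eqref{poisson} the eigenfunction expansion of $T_t$ converges uniformly for $t$ away from $0$. Hence $T$ is continuous and $Z(t)=\int_MT_t(y,y)\,dy$.

We follow Levi's method of freezing coefficients (see \cite{Ko} for its use with nonlocal operators). The frozen kernel is the Poisson kernel of the tangent half-space:
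\[
P_t(x,y)=c_d\,\frac{t-(x-y)\cdot\nu_y}{|x-y-t\nu_y|^{d+1}},\qquad x\in\overline\Omega,\ y\in M .
\]
Since $M$ is $C^1$, there is $t_0\in(0,1/2)$ such that $|x-y-t\nu_y|\asymp t+|x-y|$ for $t\le t_0$. We always assume $t\le t_0$. Then $P_t(\cdot,y)$ is harmonic near $\overline\Omega$, and $\partial_tP=-\nu_y\cdot\nabla_xP$. Therefore, on $M$,
\[
(\partial_t+\D)P_t(\cdot,y)=R_t(\cdot,y),\qquad R_t(x,y)=(\nu_x-\nu_y)\cdot\nabla_xP_t(x,y).
\]
In terms of $Y=t^2+r^2-2t\fb$,
\begin{equation}\label{explicit}
P_t=c_d\frac{t-\fb}{Y^{(d+1)/2}},\qquad R_t=\frac{c_d\,\fe}{Y^{(d+1)/2}}-(d+1)c_d\frac{(t-\fb)(\fa+t\fe)}{Y^{(d+3)/2}} .
\end{equation}
Let $G_t(r)=c_dt(t^2+r^2)^{-(d+1)/2}$, whose Fourier transform on $\R^d$ is $e^{-t|\xi|}$, and let $k_t=-r^{-1}\partial_rG_t$. Taylor's formula in $\fb$ gives
\begin{equation}\label{taylor}
\begin{gathered}
P=G+P^1+O\big(\theta^2(t+r)^{-d}\big),\qquad R=R^1+R^2+O\big(\theta^3(t+r)^{-d-1}\big),\\
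P^1=-\fb\,\partial_tG,\qquad R^1=-\fa\,k,\qquad R^2=\fe\,\partial_tG+\fa\fb\,\partial_tk .
\end{gathered}
\end{equation}
Here $|P^1|\lesssim\theta(t+r)^{-d}$ and $|R^j|\lesssim\theta^j(t+r)^{-d-1}$.

As $t\to0$, the kernel $G_t$ is an approximate identity on $M$. The difference $P_t-G_t$ is dominated by a multiple of the integrable function $r^{\alpha-d}$, and it converges off the diagonal to the double layer kernel
\[
K(x,y)=-c_d\,\fb(x,y)\,r^{-d-1}.
\]
Apply Duhamel's formula on $[\eps,t]$ and let $\eps\to0$. We obtain the pointwise identity
\begin{equation}\label{duhamel}
T=P-T*\cR,\qquad \cR=K\,\delta_0(ds)+R_s\,ds .
\end{equation}
The star denotes composition in space and convolution in time, so that
\[
(T*\cR)_t=T_tK+\int_0^tT_{t-s}R_s\,ds .
\]
We also put $\cR^1=K\delta_0(ds)+R^1_s\,ds$.

\section{General form of the heat trace}\label{sec:structure}

\subsection{Estimates for closed chains}
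We write $\Tr$ for the integral of a kernel over the diagonal. For $1\le m\le3$, a trace $\Tr(A*B_1*\dots*B_m)_t$ is an integral over closed chains with $m+1$ edges. Edge $k$ has a length $r_k$, a duration $s_k$ and a value $\theta_k$ of $\theta$, and $s_0+\dots+s_m=t$.

We consider the following majorants. Edge $0$ carries the weight $(s+r)^{-d}$ or $s(s+r)^{-d-1}$. Every other edge carries $r^{-d}\delta_0(ds)$ or $(s+r)^{-d-1}ds$. An edge is \emph{damped} if it carries the second of its two possible weights. Edge $k$ has \emph{size} $u_k\in2^{\Z}$ if $u_kt/2<s_k+r_k\le u_kt$. We put $u=\max u_k$, so that $1/4\le u\lesssim1/t$.

\begin{lemma}\label{chains}
Multiply such a majorant by $\theta_i\theta_j$, where $i=j$ is allowed. Its integral over the chains with prescribed sizes is at most a constant times
\[
(ut)^{-d}E(u_it)^{1/2}E(u_jt)^{1/2}\,\min(1,u_0)\prod_{k\ \mathrm{damped}}\min(1,u_k^{-1}).
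\]
\end{lemma}

\begin{proof}
Take a factor $(u_kt)^{-d}$ out of each weight and integrate in time. For a damped edge $k\ge1$, the variable $s_k$ ranges over an interval of length at most $t\min(1,u_k)$, with density $O(1/(u_kt))$. This gives $\min(1,u_k^{-1})$. If edge $0$ is damped, its factor comes from $s_0/(s_0+r_0)$. If $u_0<1/4$, then some damped edge has $s_k\ge t/4$, and using $s_0$ as a variable instead of $s_k$ gains the factor $u_0$.

We are left with the measure $d\mu=\prod_k(u_kt)^{-d}1_{\{r_k\le u_kt\}}$ on $M^{m+1}$. By the Cauchy--Schwarz inequality it suffices to show that $\int\theta_i^2\,d\mu\lesssim(ut)^{-d}E(u_it)$. If $u_i<u$, drop the constraint on a largest edge, integrate out the vertices that are not on edge $i$, and use \eqref{doubling}. If $u_i=u$, let $u'$ be the largest size of the other edges. Then $r_i\le3u't$ by the triangle inequality. Dropping the constraint on an edge of size $u'$ gives $(ut)^{-d}E(3u't)\lesssim(ut)^{-d}E(ut)$.
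\end{proof}

Since $d\ge2$, it follows from \eqref{N} that
\begin{equation}\label{sumsizes}
u^{-d}\sum_{u_i,u_j\le u}E(u_it)^{1/2}E(u_jt)^{1/2}\lesssim N(t).
\end{equation}
If one or both of the factors $\theta$ are replaced by $r$, the same argument applies, with $tN(t)^{1/2}$ or $t^2$ in place of $N(t)$.

\subsection{The linear and quadratic parts}
For fixed $t$, let a prime denote the restriction of a kernel to $r<t^{1/3}$. Define
\begin{align*}
\cL(t)&=-t^d\Tr(G*\cR^1)_t,\\
\cQ(t)&=t^d\Tr\big(G*\cR^1*(\cR^1)'-P^1*(\cR^1)'-G*(R^2)'\big)_t .
\end{align*}

\begin{proposition}\label{split}
As $t\to0$, we have $t^dZ(t)=c_d\Vol(M)+\cL(t)+\cQ(t)+o(N(t))$.
\end{proposition}

\begin{proof}
Since $P_t(y,y)=c_dt^{-d}$, formula \eqref{duhamel} gives $t^dZ=c_d\Vol(M)-t^d\Tr(T*\cR)$. By \eqref{poisson}, \eqref{doubling} and \eqref{N}, replacing $\cR$ by $\cR'$ costs at most
\[
Ct^{d+1}\iint_{r\ge t^{1/3}}\frac{\theta}{r^{2d+1}}\lesssim t^{d+1}\sum_{\substack{\rho\ge t^{1/3}\\ \rho\text{ dyadic}}}\frac{E(\rho)^{1/2}}{\rho^{d+1}}\lesssim t^{2d/3}N(t)^{1/2}\le t^{1/3}N(t).
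\]
The same bound applies to replacing $\cR^1$ by $(\cR^1)'$ in $\cL$. Iterating \eqref{duhamel}, we find
\[
T*\cR'=P*\cR'-P*\cR*\cR'+T*\cR*\cR*\cR' .
\]
Insert \eqref{taylor}. The terms with one or two factors $\theta$ produce $\cL$ and $\cQ$.

Every other term has at least three factors $\theta$, and at least one on each edge $k\ge1$. Bound one factor on the last edge by $Ct^{\alpha/6}r^{\alpha/2}$, keep two of the others, and bound the rest by $Cr^{\alpha/2}$. Note that $r_k^{\alpha/2}\lesssim\min(1,u_k)^{\alpha/2}$, so all sums over small sizes converge. By Lemma \ref{chains} and \eqref{sumsizes}, these terms contribute $O(t^{\alpha/6}|\log t|^4N(t))$.
\end{proof}

\subsection{Positivity of the quadratic part}
For $\varphi\in C_c^{1,\alpha}(\R^d)$, define $\cQ^\varphi(t)$ by the formula for $\cQ(t)$, with $M,\fa,\fb,\fe$ replaced by $\R^d,\fa^\varphi,\fb^\varphi,\fe^\varphi$ and with the primes omitted. Lemma \ref{chains} holds on $\R^d$ with $E_\rho(\nabla\varphi)$ in place of $E(\rho)$. As $E_\rho(\nabla\varphi)$ is bounded for large $\rho$, the integrals converge absolutely.

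\begin{lemma}\label{flat}
We have $\cQ^\varphi(t)\asymp E_t(\nabla\varphi)$, with constants depending only on $d$.
\end{lemma}

The proof is given in sections \ref{sec:multiplier} and \ref{sec:positive}. We now transfer this estimate to $M$.

Fix a Lipschitz function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In each term of $\cQ$ call the last edge $(x,y)$. In the terms with three vertices call edge $0$ $(y,z)$. For large $L$ and $2Lt<t^{1/3}$, define $\cQ_L$ by inserting $\zeta(|x-y|/Lt)$ in every term, and also $\zeta(|y-z|/Lt)$ in the terms with three vertices. Define $\cQ_L^\varphi$ in the same way.

\begin{lemma}\label{tail}
As $t\to0$, we have $|\cQ(t)-\cQ_L(t)|\lesssim(L^{-1/2}+o(1))N(t)$.
\end{lemma}

\begin{proof}
The discarded chains have $u\gtrsim L$, and two of their edges have size comparable to $u$. If a damped edge has size comparable to $u$, Lemma \ref{chains} gains a factor $u^{-1}$. By \eqref{sumsizes}, such chains contribute $O(L^{-1}N)$.

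This leaves the term $P^1_tK$ and the part of $G_tKK$ where $|y-z|<r/2$, with $r=|x-y|$. These must be taken together. They contribute
\[
t^d\iint_{r<t^{1/3}}\Big(1-\zeta\Big(\frac r{Lt}\Big)\Big)K(x,y)\Big[\int_{|z-y|<r/2}G_t(|y-z|)K(z,x)\,dz-P^1_t(y,x)\Big]dx\,dy .
\]
In this region
\[
P^1_t(y,x)=K(y,x)\big(1+O(t/r)\big),\qquad\int_{|z-y|<r/2}G_t(|y-z|)\,dz=1+O(t/r+t^{\alpha/3}),
\]
the latter because $M$ has slope $O(t^{\alpha/3})$ over $T_yM$ there. Since $\fb(z,x)-\fb(y,x)=\fb(z,y)+(z-y)\cdot(\nu_x-\nu_y)$, we also have
\begin{equation}\label{Kdiff}
|K(z,x)-K(y,x)|\lesssim|z-y|\,r^{-d-1}\big(\theta(x,y)+\theta(y,z)\big).
\end{equation}
On each dyadic shell in $|y-z|$, the function $G_t(|y-z|)|y-z|/r$ has mass $O(t/r)$, and the shells inside $|y-z|\le t$ have total mass $O(t/r)$. By the Cauchy--Schwarz inequality and \eqref{doubling}, the range $r\asymp ut$ therefore contributes at most
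\[
Cu^{-d}E(ut)\big(u^{-1}\log u+t^{\alpha/3}\big)\lesssim\big(u^{-1}\log u+t^{\alpha/3}\big)N(t).
\]
Summing over dyadic $u$ with $L\lesssim u\lesssim1/t$ finishes the proof.
\end{proof}

\begin{proposition}\label{quadratic}
There are $c,C>0$ such that for every $\eps>0$
\[
cE(t)-\eps N(t)-C_\eps t^2\le t^dZ(t)-c_d\Vol(M)-\cL(t)\le CE(t)+\eps N(t)+C_\eps t^2 .
\]
\end{proposition}

\begin{proof}
Fix $L$, and then an atlas with parameter $\delta$. Since $C_\eps$ may be enlarged, it is enough to consider $t$ small in terms of $\eps$, $L$ and $\delta$. We make three changes in $\cQ_L$, estimating each by Lemma \ref{chains} and \eqref{sumsizes} with $u\lesssim L$.

First, insert the factor $\sum_i\chi_i(y)^2$. This costs $O_L(\delta N)$. In the $i$th summand all vertices now lie in $U_i$.

Second, replace distances, surface measures and $\fa,\fb,\fe$ by their flat analogues. The radial kernels $G$, $k$, $\partial_tG$, $\partial_tk$ and $r^{-d-1}$ keep their majorants under $r\partial_r$, and $\zeta$ is Lipschitz. By \eqref{flatten} the cost is again $O_L(\delta N)$.

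Third, use \eqref{leibniz} to absorb $\chi_i(y)^2$, replacing $\varphi_i$ by $\psi_i$. As $\chi_i$ varies by $O_{L,\delta}(t)$ along a chain, this costs $O_{L,\delta}(tN+tN^{1/2}+t^2)$. Altogether,
\[
\cQ_L=\sum_i\cQ_L^{\psi_i}+O_L(\delta N)+O_{L,\delta}(t^2).
\]

The proof of Lemma \ref{tail} applies to a disjoint union of copies of $\R^d$, one for each $\psi_i$. There $E(\rho)$ is replaced by $\sum_iE_\rho(\nabla\psi_i)$ and the error $t^{\alpha/3}$ is absent. By \eqref{compare} it gives $|\sum_i(\cQ^{\psi_i}-\cQ_L^{\psi_i})|\lesssim L^{-1/2}(N+C_\delta t^2)$. Hence
\[
\Big|\cQ-\sum_i\cQ^{\psi_i}\Big|\lesssim\big(L^{-1/2}+C_L\delta+o(1)\big)N+C_{L,\delta}t^2 .
\]
Choose $L$ large and then $\delta$ small. The result follows from Proposition \ref{split}, Lemma \ref{flat} and \eqref{compare}.
\end{proof}

\subsection{Slow variation of the linear part}
The quotient $\cL(t)/t$ plays the role of the total mean curvature at scale $t$. It changes little from one scale to the next.

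\begin{proposition}\label{linear}
We have $\cL(t)=O(t^\alpha)$. For every $\eps>0$ and $t/2\le t'\le t$,
\[
\big|\cL(t)/t-\cL(t')/t'\big|\le\eps N(t)/t+C_\eps t .
\]
\end{proposition}

\begin{proof}
By symmetry in $x$ and $y$, and by scaling,
\[
\cL(t)=t^{-d-1}\iint\fb(x,y)\,\ell(r/t),\qquad\ell(r)=c_d\frac{G_1(r)}{r^{d+1}}-2\int_0^1G_{1-s}(r)k_s(r)\,ds .
\]
Splitting the last integral at $s=1/2$, we find
\[
|\ell(r)|+r|\ell'(r)|\lesssim w(r):=r^{-d-1}(1+r)^{-d-1}.
\]
This gives $\cL=O(t^\alpha)$. Since $d\ge2$,
\begin{equation}\label{moment}
\int_{\R^d}|h|\max(|h|^\alpha,|h|^2)\,w(|h|)\,dh<\infty .
\end{equation}

Insert the Lipschitz partition of unity $\vartheta_i(y)=\chi_i(y)^2/\sum_j\chi_j(y)^2$. Points $x\notin U_i$ contribute $O_\delta(t^{d+1})$. For $x\in U_i$ write $x=y+th$ in coordinates. The $i$th term is then $t^{-1}$ times the integral of
\[
\vartheta_i(y)\,\fb^{\varphi_i}(x,y)\,W(x)\,\ell\Big(\big(|h|^2+(\nabla\varphi_i(y)\cdot h+\fb^{\varphi_i}(x,y)/t)^2\big)^{1/2}\Big)\,dh\,dy .
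\]
Replace $W(x)$ by $W(y)$ and delete $\fb^{\varphi_i}/t$ from the argument of $\ell$. As $|\nabla\varphi_i|\le\delta$, this changes $W\ell$ by $O(\delta\,\theta\,w(|h|))$. By \eqref{doubling}, \eqref{N} and \eqref{moment}, the total error is $O(\delta N)$.

Now extend the integral to all $h\in\R^d$, at a cost $O_\delta(t^{d+1})$, and symmetrize in $h$. We obtain
\begin{equation}\label{frozen}
\begin{aligned}
\frac{\cL(t)}t={}&\sum_i\iint F_{i,h}(y)\,\frac{\varphi_i(y+th)+\varphi_i(y-th)-2\varphi_i(y)}{2t^2}\,dy\,dh\\
&+O\big(\delta N(t)/t\big)+O_\delta(t^2),
\end{aligned}
\end{equation}
where $F_{i,h}=\vartheta_iW\ell\big((|h|^2+(\nabla\varphi_i\cdot h)^2)^{1/2}\big)$ does not depend on $t$.

The derivative of $W\ell$ with respect to $\nabla\varphi_i$ is $O(\delta w(|h|))$. Therefore
\[
E_\rho(F_{i,h})\lesssim w(|h|)^2\big(\delta^2E_\rho(\nabla\varphi_i)+C_\delta\rho^2\big).
\]
By \eqref{modulus}, \eqref{compare} and \eqref{N}, on a dyadic shell $|\xi|\asymp1/(ut)$ we have
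\[
\sum_i\int_{|\xi|\asymp1/(ut)}|\hat F_{i,h}||\hat\varphi_i|\,d\xi\lesssim w(|h|)\,ut\max(u^\alpha,u^2)\big(\delta N(t)+C_\delta t^2\big).
\]
The difference quotient in \eqref{frozen} is the Fourier multiplier $t^{-2}(\cos(th\cdot\xi)-1)$. On this shell its values at $t$ and $t'$ differ by $O(t^{-2}\min(1,|h|^4u^{-4}))$. Sum over $u$ and integrate in $h$ using \eqref{moment}. The result is $O(\delta N(t)/t+C_\delta t)$, and $\delta$ is arbitrary.
\end{proof}

\section{Existence and computation of the heat invariants}\label{sec:invariants}

\subsection{Proof of Theorem \ref{direct}}\label{sec:direct}
Now $N(t)\asymp t^2$, $\varphi_i\in H^2$ and $\|F_{i,h}\|_{H^1}\le C_\delta w(|h|)$. We have
\[
\big|t^{-2}(\cos(th\cdot\xi)-1)+\tfrac12(h\cdot\xi)^2\big|\lesssim t|h|^3|\xi|^3\min(1,t|h||\xi|).
\]
By \eqref{moment} and dominated convergence, the sum in \eqref{frozen} equals, up to $o(t)$,
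\[
\frac12\sum_i\iint F_{i,h}\nabla^2\varphi_i(h,h)\,dy\,dh=-\frac12\int_M\int_{T_yM}\II(v,v)\,\ell(|v|)\,dv\,dy=\kappa_d\int_MH_1 ,
\]
where $\kappa_d$ depends only on $d$. Since $\delta$ is arbitrary, $\cL(t)=\kappa_dt\int_MH_1+o(t^2)$.

Next consider $\cQ_L$. In a chart, write the vertices of a chain in the form $y+th$, and rescale the durations by $t$. As $t\to0$,
\[
t^{-1}\big(\nabla\varphi_i(y+th)-\nabla\varphi_i(y+th')\big)\to\nabla^2\varphi_i(y)(h-h')\quad\text{in }L^2(dy),
\]
with norms bounded by a constant times $|h-h'|$. Let $v\in T_yM$ be the vector over $h-h'$. On the corresponding edge, $t^{-2}\fb\to-\frac12\II(v,v)$ in $L^2(dy)$ and $t^{-2}\fe\to\frac12|\II v|^2$ in $L^1(dy)$. The remaining rescaled factors converge uniformly in $y$.

The majorants of Lemma \ref{chains}, with $r$ in place of $\theta$, justify dominated convergence in the other variables. Hence $t^{-2}\cQ_L(t)\to\int_Mq_L(\II)$, where $q_L$ is an orthogonally invariant quadratic form depending only on $d$ and $L$. Such a form is a linear combination of $H_1^2$ and $H_1^2-H_2$. By Proposition \ref{split} and Lemma \ref{tail},
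\[
\limsup_{t\to0}\Big|t^{-2}\Big(t^dZ(t)-c_d\Vol(M)-\kappa_dt\int_MH_1\Big)-\int_Mq_L(\II)\Big|\lesssim L^{-1/2}.
\]
Apply this first to a ball and to a nonround ellipsoid, for which \eqref{expansion} and \eqref{invariants} are known. It follows that $\kappa_d=c_d(d-1)/2$, and that the two coefficients of $q_L$ converge to those in \eqref{invariants} as $L\to\infty$. Letting $L\to\infty$ for the given domain proves the theorem. \qed

\subsection{Proof of Theorem \ref{converse}}\label{sec:converse}
Propositions \ref{quadratic} and \ref{linear} show that $A_0=c_d\Vol(M)$. Put
\[
f(t)=A_1-\cL(t)/t,\qquad S(t)=N(t)/t .
\]
The hypothesis and the same two propositions give, for every $\eps>0$,
\begin{gather}
cE(t)/t-\eps S(t)-C_\eps t\le f(t)\le CE(t)/t+\eps S(t)+C_\eps t,\label{f1}\\
|f(t')-f(t)|\le\eps S(t)+C_\eps t\qquad(t/2\le t'\le t).\label{f2}
\end{gather}
Let $\rho\le t$. By the definition of $N$ we have $S(\rho)\le(t/\rho)^{1-\alpha}S(t)$. Summing \eqref{f2} over the dyadic scales between $\rho$ and $t$, we get
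\[
|f(\rho)-f(t)|\lesssim\eps(t/\rho)^{1-\alpha}S(t)+C_\eps t .
\]
The lower bound in \eqref{f1}, taken at $\rho$, now yields
\[
(\rho/t)^{1-\alpha}E(\rho)/\rho\lesssim|f(t)|+\eps S(t)+C_\eps t .
\]
The supremum of the left side over $\rho\le t$ is $S(t)$, which is finite. Taking $\eps$ small, we obtain $S\lesssim|f|+t$. Substituting this in \eqref{f1}, again with small $\eps$, gives $|f|\lesssim E/t$. Since $t\le E/t\le S$,
\begin{equation}\label{f3}
E(t)/t\asymp S(t)\asymp|f(t)|+t .
\end{equation}

If $f(t)=O(t)$, then $E(t)=O(t^2)$ and the curvature is square integrable.

Suppose instead that $|f(t)|/t$ is unbounded, and let $0<\eps<1/4$. By \eqref{f2} and \eqref{f3},
\[
|f(t/2)-f(t)|\le\eps|f(t)|+C_\eps t .
\]
Choose $t$ with $C_\eps t<\eps|f(t)|$. Then $f(t/2)/f(t)\in[1-2\eps,1+2\eps]$. As $1-2\eps>1/2$, the condition imposed on $t$ holds at $t/2$ as well. By induction,
\[
(1-2\eps)^j|f(t)|\le|f(2^{-j}t)|\le(1+2\eps)^j|f(t)|\qquad\text{for all }j\ge0 .
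\]
Since $\eps$ is arbitrary, \eqref{f3} and \eqref{doubling} give $E(\rho)=\rho^{1+o(1)}$. Thus $M$ is critical. \qed

\section{Proof of Theorem \ref{rigidity}}\label{sec:rigidity}

After scaling, $B$ is the unit ball, and its Steklov eigenvalues are integers.

\subsection{Periodic geodesics on a $C^{1,1}$ boundary}
When $n=3$, the coefficient of $H_1^2-H_2$ in \eqref{invariants} is negative, and we need topological information. For smooth boundaries this comes from the periodicity of the geodesic flow, proved in \cite{PS} by Zelditch's method \cite{Ze} and in \cite{Sp} by Egorov's theorem. We use a commutator estimate for the heat kernel instead.

\begin{proposition}\label{spheres}
Let $\Omega\subset\R^3$ have $C^{1,1}$ boundary $M$, and suppose that $\dist(\sigma_k,\Z)\to0$. Then every component of $M$ is homeomorphic to a sphere.
\end{proposition}

In a graph chart, write kernels with respect to Lebesgue measure, and let $\check a(y,h)$ be the inverse Fourier transform of $a(y,\xi)$ in $\xi$. We say that a family $A_t$ of integral operators \emph{has symbol} $a\in L^2(T^*M)$ if
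\[
t^2A_t(y+th,y)\to\check a(y,h)\ \text{ in }L^2_{\mathrm{loc}}\text{ in each chart},\qquad\lim_{L\to\infty}\limsup_{t\to0}\ t^2\!\iint_{r>Lt}|A_t|^2=0 .
\]
This notion is linear and is invariant under $C^1$ changes of coordinates. By Plancherel's theorem, the Hilbert--Schmidt norms then satisfy $2\pi t\|A_t\|_{HS}\to\|a\|_{L^2}$.

Let $U$ be a chart and $a\in C_c^\infty(T^*U\setminus0)$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near the projection of the support of $a$, and set
\begin{equation}\label{quantize}
A_t(x,y)=t^{-2}\chi(x)\,\check a\big(y,(x-y)/t\big).
\end{equation}
These operators are uniformly bounded on $L^2(M)$ by Schur's test. Let $X$ be the Hamiltonian vector field of $|\xi|$ for the induced metric. Its coefficients are locally bounded on $T^*M\setminus0$.

\begin{lemma}\label{commutator}
The family $T_tA_t$ has symbol $e^{-|\xi|}a$, and the family $\frac it[T_t,A_t]$ has symbol $-e^{-|\xi|}Xa$.
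\end{lemma}

The proof is given in section \ref{sec:commutator}.

\begin{proof}[Proof of Proposition \ref{spheres}]
Let $A_t$ be a finite sum of operators \eqref{quantize}, with total symbol $a$, and let $\mu\in\R\setminus\Z$. Work in an eigenbasis of $\D$. The entry of $\frac it[T_t,A_t]+i\mu T_tA_t$ that belongs to eigenvalues $(\sigma,\sigma')$ is the same entry of $T_tA_t$ multiplied by
\[
i\Big(\mu-\frac{e^{t(\sigma-\sigma')}-1}t\Big).
\]
Given $\eps>0$, discard finitely many rows and columns so that all remaining differences $\sigma-\sigma'$ lie within $\eps$ of $\Z$. This changes $t\|T_tA_t\|_{HS}$ by $O_\eps(t)$. The function $(e^{tx}-1)/t$ is increasing in $x$ and tends to $x$ locally uniformly. So on the remaining entries the multiplier has modulus at least $\dist(\mu,\Z)-\eps-o(1)$. Letting $t\to0$ and then $\eps\to0$, we get from Lemma \ref{commutator}
\[
\|e^{-|\xi|}(X-i\mu)a\|_{L^2}\ge\dist(\mu,\Z)\,\|e^{-|\xi|}a\|_{L^2}.
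\]
By a partition of unity and mollification, this extends to the space $\mathcal C$ of compactly supported Lipschitz functions on $T^*M\setminus0$. Since $X|\xi|=0$, we conclude that
\begin{equation}\label{gap}
\|(X-i\mu)a\|_{L^2}\ge\dist(\mu,\Z)\,\|a\|_{L^2},\qquad a\in\mathcal C .
\end{equation}

The geodesic flow of $M$ is Lipschitz; we recall the construction from \cite{La}. Write $M$ as a graph over a nearby smooth surface and mollify the graph function. This gives smooth metrics $g_j$ converging uniformly to the metric of $M$. Their first derivatives are bounded and converge almost everywhere, and their curvatures are bounded by the Gauss equation. By the Jacobi equation their geodesic flows $\Phi^j$ are locally uniformly Lipschitz. A subsequence therefore converges to a locally Lipschitz flow $\Phi$ on $T^*M\setminus0$, which is reversible and preserves the Liouville measure.

The generators $X_j$ converge to $X$ in $L^2_{\mathrm{loc}}$. Pass to the limit in the identity $a\circ\Phi^j_s-a=\int_0^s(X_ja)\circ\Phi^j_{s'}\,ds'$. We find that the generator of the unitary group $a\mapsto a\circ\Phi_s$ equals $X$ on smooth compactly supported functions, and hence on $\mathcal C$. The space $\mathcal C$ is dense and invariant under the group, so it is a core. By \eqref{gap} the spectrum of the generator lies in $i\Z$. Thus $\Phi_{2\pi}$ is the identity.

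We finish with a variant of the homology argument in \cite{Sp}. Over one component of $M$ the unit cotangent bundle is connected. Hence all orbits, followed for time $2\pi$, project to homologous loops. Reversing an orbit changes the sign of this common class, so the class is zero. If the component had positive genus, it would have an infinite cyclic cover, to which all these loops lift as loops. The cover is noncompact, so for each $j$ it contains a $g_j$-minimizing geodesic of length $2\pi$ starting at a fixed point. A limit of these geodesics is a lifted orbit whose endpoints are at distance $2\pi$. This is a contradiction.
\end{proof}

\subsection{From the heat invariants to the sphere}
We have $\sigma_k(B)\asymp k^{1/d}$. By \eqref{close} and the mean value theorem,
\[
|Z_\Omega(t)-Z_B(t)|\le t\sum_{k\ge1}o(k^{-1/d})\,e^{-ctk^{1/d}}=o(t^{2-d}).
\]
So $Z_\Omega$ satisfies the hypothesis of Theorem \ref{converse}. Since $M$ is not critical, it has square integrable curvature. By Theorem \ref{direct}, the three quantities \eqref{invariants} are the same for $M$ as for $\mathbb S^d$.

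The rest follows \cite{PS,Sp}. The equalities for $a_0$ and $a_1$ give $\Vol(M)=\int_MH_1=\Vol(\mathbb S^d)$. The equality for $a_2$ then becomes
\begin{equation}\label{final}
\frac{3d^2-7d+6}{24}\int_M(H_1-1)^2+\frac{d^2-d-3}{6(d+2)}\int_M(H_1^2-H_2)=0 .
\end{equation}
If $d\ge3$, both coefficients are positive, so both integrals vanish.

If $d=2$, the coefficients are $1/6$ and $-1/24$. The Euler characteristic of $M$ is even, and it is positive by hypothesis or by Proposition \ref{spheres}. The Gauss--Bonnet formula holds for $M$, by smooth approximation in $C^1\cap H^2$. It gives
\[
\int_M(H_1^2-H_2)=\int_M(H_1-1)^2+4\pi-2\pi\chi(M)\le\int_M(H_1-1)^2 .
\]
Hence both integrals in \eqref{final} vanish in this case too.

Thus all principal curvatures equal $1$ almost everywhere. The $H^1$ map $x\mapsto\nu_x-x$ has zero derivative on $M$, so each component of $M$ is a unit sphere. The volume allows only one component. Therefore $\Omega$ is a unit ball. \qed

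\section{Proofs of auxiliary lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{flat}: the multiplier}\label{sec:multiplier}
For $\xi,\eta\in\R^d$ put
\[
\xi'=\xi+\eta,\quad p=|\xi|,\quad q=|\xi'|,\quad D=q-p,\quad g=pq-\xi\cdot\xi' .
\]
Then $|\eta|^2=D^2+2g$, $\eta\cdot\xi=pD-g$ and $\eta\cdot\xi'=qD+g$. We show that
\begin{equation}\label{Qm}
\cQ^\varphi(t)=(2\pi)^{-2d}\,t^{-2}\int m(t|\eta|)\,|\hat\varphi(\eta)|^2\,d\eta,
\end{equation}
where $m=m_1+m_2$ and
\[
m_1(|\eta|)=\int e^{-p}\Big(\frac{d-1}2|\eta|^2-p^2D\Big)d\xi,\qquad m_2(|\eta|)=\frac12\int g^2\,\frac{e^{-p}-e^{-q}}{q-p}\,d\xi .
\]
Formal perturbation theory based on the Craig--Sulem expansion of $\D$ \cite{CS} predicts this formula. We derive it directly. By mollification and dominated convergence we may take $\varphi\in C_c^\infty$. By scaling it suffices to evaluate at $t=1$.

\subsubsection*{First order kernels}
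An operator linear in $\varphi$ will be described by the function $A(\xi',\xi)$ for which its Fourier kernel is $(2\pi)^{-d}A\,\hat\varphi(\xi'-\xi)$. For the kernel $\fb^\varphi(x,y)f(x-y)$ this function is $\hat f(\xi)-\hat f(\xi')+\eta\cdot\nabla\hat f(\xi')$. Note also that
\[
R^1=-(\nabla\varphi(x)-\nabla\varphi(y))\cdot\nabla G(x-y),\qquad K=\lim_{s\to0}P^1_s .
\]

To keep track of convolutions, we denote a function of $t>0$ by its Laplace transform in the variable $\lambda$. Thus $U=(\lambda+p)^{-1}$ stands for $e^{-tp}$, $V=(\lambda+q)^{-1}$ stands for $e^{-tq}$, and $\lambda$ acts as $\partial_t$. Integrals in $\xi$ are always taken at fixed $t$, where they converge absolutely. We find
\[
K=\frac gq,\qquad P^1=pDUV+\frac gqV-(\eta\cdot\xi')V^2,\qquad R^1=(\eta\cdot\xi)U-(\eta\cdot\xi')V .
\]
Therefore $T^1:=P^1-G*\cR^1$ is described by $P^1-V(K+R^1)=gUV$. By definition,
\[
t^{-d}\cQ^\varphi=-\Tr(T^1*\cR^1)-\Tr(G*R^2).
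\]

\subsubsection*{The two traces}
We write each trace as $(2\pi)^{-2d}\iint(\cdots)|\hat\varphi(\eta)|^2\,d\xi\,d\eta$. The substitution $\xi\mapsto-\xi'$ exchanges $p$ and $q$ and preserves $g$. We write $\cong$ between integrands that have the same symmetrization under it. Put
\[
\Sigma=\lambda(U/p+V/q)=1/p+1/q-U-V .
\]
Since $U-V=DUV$, we have $R^1=-g(U+V)-\lambda D^2UV$. By Parseval's formula, the integrand for $-\Tr(T^1*\cR^1)$ is
\begin{equation}\label{trace1}
-gUV(K+R^1)\cong\tfrac12g^2UV(U+V)-\tfrac12g^2UV\Sigma+\lambda g(U-V)^2 .
\end{equation}

For the second trace let $\Pi_t(r)=\int_0^tG_{t-s}(r)G_s(r)\,ds$, so that $\hat\Pi(\eta)=(2\pi)^{-d}\int UV\,d\xi$. Symmetrization in $x,y$ replaces $\fa^\varphi\fb^\varphi$ by $-(\fa^\varphi)^2/2$. Hence
\[
\Tr(G*R^2)=\partial_t\iint\Big(\fe^\varphi\,\Pi+\frac{(\fa^\varphi)^2}{4r}\,\partial_r\Pi\Big)dx\,dy .
\]
Apply Plancherel's theorem at fixed $z=x-y$ and integrate by parts in $z$. The trace becomes the integral, against $(2\pi)^{-d}|\hat\varphi(\eta)|^2d\eta$, of
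\[
\partial_t\int(1-\cos\eta\cdot z)\Big(|\eta|^2\Pi+\tfrac12(\eta\cdot z)\,\eta\cdot\nabla\Pi\Big)dz=\frac{|\eta|^2}2\,\partial_t\big(\hat\Pi(0)-\hat\Pi(\eta)+\eta\cdot\nabla\hat\Pi(\eta)\big).
\]
So the integrand for $-\Tr(G*R^2)$ is
\begin{equation}\label{trace2}
-\tfrac12|\eta|^2\lambda\big(U^2-UV-(D+g/q)UV^2\big)\cong-\tfrac12|\eta|^2\lambda(U-V)^2+\tfrac14|\eta|^2gUV\Sigma .
\end{equation}

\subsubsection*{Simplification}
Add \eqref{trace1} and \eqref{trace2}, using $|\eta|^2=D^2+2g$. The sum is
\[
\tfrac12g^2UV(U+V)-\tfrac12\lambda D^2(U-V)^2+\tfrac14D^2gUV\Sigma .
\]
The first term gives $m_2$, because $UV(U+V)$ stands for $t(e^{-tp}-e^{-tq})/(q-p)$. Using $DUV=U-V$ again, the other two terms are
\[
\cong\Big(\frac{gD}{2p}-D^2\Big)\lambda U^2+\Big(2D-\frac{gD}{2pq}\Big)\lambda U .
\]
At $t=1$, $\lambda U^2$ stands for $(1-p)e^{-p}$ and $\lambda U$ for $-pe^{-p}$.

Write $\langle f\rangle=\int e^{-p}f\,d\xi$ and $\kappa=\eta\cdot\xi/p$, and let $\partial_p$ be the radial derivative in $\xi$. Then $g=p(D-\kappa)=-pq\,\partial_pD$. The two terms therefore integrate to
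\[
I=\big\langle-\tfrac12(1-p)D(D+\kappa)-2pD-\tfrac12pD\,\partial_pD\big\rangle .
\]
We have $\langle p\partial_pf\rangle=\langle(p-d)f\rangle$, and $\langle\kappa f\rangle=0$ for radial $f$. Moreover,
\[
(1-p)e^{-p}\kappa=\eta\cdot\nabla(pe^{-p}),\qquad\eta\cdot\nabla D=D-p\,\partial_pD-\kappa .
\]
Integration by parts thus gives
\[
\langle(1-p)\kappa D\rangle=\langle(p-d-2)pD\rangle,\qquad\langle pD\,\partial_pD\rangle=\tfrac12\langle(p-d)D^2\rangle .
\]
Since $D^2=|\eta|^2+2p\kappa-2pD$ and $\langle p\rangle=d\langle1\rangle$,
\[
I=\big\langle\tfrac14(d-2+p)D^2+\tfrac12(d-2-p)pD\big\rangle=\big\langle\tfrac12(d-1)|\eta|^2-p^2D\big\rangle=m_1 .
\]
This proves \eqref{Qm}.

\subsection{Proof of Lemma \ref{flat}: bounds for the multiplier}\label{sec:positive}
By \eqref{modulus} and \eqref{Qm}, it remains to show that $m(s)\asymp\min(s^2,s^4)$, where $s=|\eta|$. Let $\bar q$ be the average of $q$ over the directions of $\xi$. Equivalently, $\bar q$ is the mean of $|x|$ over a sphere of radius $s$ whose centre has norm $p$. Then
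\[
m_1=\langle p^2\Lambda\rangle,\qquad\Lambda=\frac{(d-1)s^2}{2dp}+p-\bar q .
\]

\subsubsection*{Upper bound}
We have $|\Lambda|\lesssim\min(s^2/p,s^4/p^3)$. This follows from Taylor's formula if $p\ge2s$, and from $|\bar q-p|\le s$ otherwise. Also $0\le g\le\min(s^2/2,2pq)$, and the divided difference in $m_2$ is at most $e^{-\min(p,q)}$. Hence $|m|\lesssim\min(s^2,s^4)$.

\subsubsection*{Lower bound for $d\ge3$}
In every dimension $m$ is continuous and $m_2>0$. As $s\to0$, the ratio $g/s^2$ tends to half the squared sine of the angle between $\xi$ and $\eta$. So $m_2\gtrsim s^4$ for small $s$, by Fatou's lemma. Since $|D|\le s$, we have $m_1\gtrsim s^2$ for large $s$. It therefore suffices to prove that $\Lambda\ge0$.

We have $\Delta|x|=(d-1)/|x|$, and $1/|x|$ is superharmonic when $d\ge3$. The derivative $\partial_s\bar q$ is $s/d$ times the mean of $\Delta|x|$ over the ball. It is thus at most $(d-1)s/(dp)$. Integrating in $s$ gives $\Lambda\ge0$.

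\subsubsection*{Lower bound for $d=2$}
Here $\Lambda$ changes sign. We have $m_1\ge\pi s^2-s\langle p^2\rangle=\pi s(s-12)$, so only $s\le12$ needs attention. For $0\le x\le1$,
\[
\frac1{2\pi}\int_0^{2\pi}|1+xe^{i\omega}|\,d\omega=\sum_{j\ge0}\binom{1/2}j^2x^{2j}\le1+\frac{x^2}4+\frac{x^4}{40},
\]
because the coefficients sum to $4/\pi<5/4+1/40$. Thus $-\Lambda\le s^4/(40p^3)$ for $p\ge s$. For $x=p/s\le1$ we get
\[
-\frac\Lambda s\le\frac{(1-x)(3x-1-x^2)}{4x}+\frac{x^4}{40}.
\]
The right side is negative for $x\le1/3$. Since $3x-1-x^2\le x$, it is always at most $(1.1-x)/4\le1/(25x^3)$. Consequently
\[
m_1\ge-\frac{2\pi}{25}s^4\int_{s/3}^\infty e^{-p}\,dp=-\frac{2\pi}{25}s^4e^{-s/3}.
\]

For $m_2$ use elliptic coordinates $p+q=su$, $p-q=sv$. Then $g=s^2(1-v^2)/2$, and by convexity the divided difference is at least $e^{-su/2}$. Therefore
\begin{align*}
m_2&\ge\frac{s^6}{16}\int_1^\infty\!\!\int_{-1}^1\frac{(1-v^2)^{3/2}(u^2-v^2)}{\sqrt{u^2-1}}\,e^{-su/2}\,dv\,du\\
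&=\frac{3\pi s^6}{128}\int_1^\infty\frac{u^2-1/6}{\sqrt{u^2-1}}\,e^{-su/2}\,du\ \ge\ \frac{3\pi}{32}s^4\Big(1+\frac s2\Big)e^{-s/2},
\end{align*}
where we used $u^2-1/6\ge u\sqrt{u^2-1}$. On $[0,12]$ the log-concave function $(1+s/2)e^{-s/6}$ is at least $\min(1,7e^{-2})>0.9$. Since $0.9\cdot\frac3{32}>\frac2{25}$, we conclude that $m\gtrsim s^4$ on this interval. \qed

\begin{remark}
The case $d=2$ provides a check on \eqref{Qm}. As $s\to0$ we have $m_1/s^4\to-\pi/32$ and $m_2/s^4\to3\pi/32$. For smooth $\varphi$ this gives $t^{-2}\cQ^\varphi(t)\to\frac1{64\pi}\int(\Delta\varphi)^2$. This is the quadratic part of $a_2=\frac1{16\pi}\int(H_1^2+H_2/3)$ for the graph of $\varphi$, in agreement with \eqref{invariants}.
\end{remark}

\subsection{Proof of Lemma \ref{commutator}}\label{sec:commutator}
Now $d=2$ and $\theta\lesssim r$. Hence $|K|\lesssim r^{-1}$, $|P_t-G_t|\lesssim(t+r)^{-1}$ and $|R_t|\lesssim(t+r)^{-2}$. We first show that
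\begin{equation}\label{TG}
|T_t(x,y)-G_t(r)|\lesssim t^{-1}(1+r/t)^{-3/2}.
\end{equation}
For $r\le t$ this follows by inserting these bounds and \eqref{poisson} in \eqref{duhamel}, and splitting the time integral at $t/2$. For $r>t$ we use $T_t1=1$ to write
\[
T_t-G_t=(P_t-G_t-K)-\int T_t(x,z)\big(K(z,y)-K(x,y)\big)dz-\int_0^tT_{t-s}R_s\,ds .
\]
The first term is $O(tr^{-2})$ by \eqref{explicit}. The second is $O(tr^{-2}\log(2r/t))$: use \eqref{Kdiff} where $|z-x|<r/2$, and the bound on $K$ elsewhere. The third is $O(tr^{-2})$, as one sees by separating the region $|z-y|<r/2$. This proves \eqref{TG}.

By Rademacher's theorem, $\nu$ is differentiable at almost every $y$. Fix such a point and rescale space around $y$, and time, by $t$. The rescaled kernels $t(P-G)(\cdot,y)$, $tK(\cdot,y)$ and $t^2R(\cdot,y)$ converge pointwise by \eqref{explicit}. So does $t^2T$, by \eqref{TG}. Dominated convergence in \eqref{duhamel} shows that $t(T_t-G_t)(y+th,y)$ converges for every $h$. The majorant $(1+|h|)^{-3/2}$ belongs to $L^2(\R^2)$.

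Let $\tau(y,h)=W(y)G_1(|h|_y)$, where $|h|_y$ is the length in the induced metric at $y$. This is the inverse Fourier transform of $e^{-|\xi|}$. The function $t^{-2}(r-t|h|_y)$, evaluated at $(y+th,y)$, is $O(|h|^2)$ and converges for the same $y$. It follows that in the chart, with respect to Lebesgue measure,
\[
t^2T_t(y+th,y)=\tau(y,h)+t\,v_t(y,h),
\]
where $|v_t|\lesssim(1+|h|)^{-3/2}$ and $v_t$ converges in $L^2$ to some $v$. Points outside the chart do not affect the symbols we are computing, by \eqref{poisson}. Neither does the cutoff $\chi$, since $\check a$ decays rapidly in $h$.

The product of operators with rescaled kernels $f_1$ and $f_2$ has rescaled kernel
\[
\int f_1(y+th',h-h')f_2(y,h')\,dh' .
\]
With $f_1=\tau+tv_t$ and $f_2=\check a$, this tends to the convolution of $\tau$ and $\check a$ in $h$. This proves the first claim.

By continuity of translations in $L^2$, the products of $v_t$ and $\check a$ in either order tend to the convolution of $v$ and $\check a$. So $v_t$ contributes nothing to the symbol of $\frac it[T_t,A_t]$. The two products of $\tau$ and $\check a$ agree at $t=0$. Both kernels are Lipschitz in $y$, so the difference of the products, divided by $t$, is $O((1+|h|)^{-2})$. It converges almost everywhere to
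\[
\int\Big(h'\cdot\nabla_y\tau(y,h-h')\,\check a(y,h')-h'\cdot\nabla_y\check a(y,h-h')\,\tau(y,h')\Big)dh' .
\]
Multiplying by $i$ and taking the Fourier transform in $h$, we obtain
\[
\nabla_\xi e^{-|\xi|}\cdot\nabla_ya-\nabla_ye^{-|\xi|}\cdot\nabla_\xi a=-e^{-|\xi|}Xa .
\]
This proves the second claim. \qed

\end{document}
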